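\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\unskip\nobreak\hfill$\square$\vspace{2ex}}
\newcommand\blfootnote[1]{\begingroup
\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{The real Kaehler submanifolds with\\ parallel pluri-mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

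\begin{abstract}
Let $f\colon M^{2n}\to\R^N$ be an isometric immersion of a Kaehler
manifold whose second fundamental form has parallel $(1,1)$-part.
Burstall, Eschenburg, Ferreira and Tribuzy showed that such immersions
share the main features of the surfaces of constant mean curvature.
The known examples were the minimal ones, the surfaces with parallel
mean curvature vector, the extrinsically symmetric submanifolds and
their products. Whether there are others was left open.

We classify these immersions locally, in any dimension and codimension.
Exactly two further kinds of factors occur: the Hopf cylinders over
minimal Legendrian surfaces in $\Sf^5$, and a family of Kaehler surfaces
in $\Sf^7$ that contains the standard $\CP^2$. An irreducible example
that is not minimal is extrinsically symmetric if $n\geq 3$, and an
explicit immersion shows that this fails for $n=2$. We also extend
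Hopf's theorem on spheres of constant mean curvature to all compact
simply connected Kaehler manifolds.
\end{abstract}
\blfootnote{\textup{2020} \textit{Mathematics Subject Classification}:
53C42, 53B25, 53B35.}
\blfootnote{\textit{Key words}: Real Kaehler submanifolds, pluri-mean
curvature, flat bilinear forms.}

By a \emph{real Kaehler submanifold} we mean an isometric immersion
$f\colon M^{2n}\to\R^N$ of a connected Kaehler manifold $(M^{2n},J)$
of complex dimension $n$. Set $V=T^{(1,0)}M$, and extend the inner
products and the second fundamental form $\a$ complex bilinearly.
Then $\a$ is determined by its two parts
$$
\beta(X,\bar Y)=\a(X,\bar Y)\quad\mbox{and}\quad
\theta(X,Y)=\a(X,Y),\qquad X,Y\in V.
$$
The form $\beta$ is called the \emph{pluri-mean curvature} of $f$, and
$f$ is said to be \emph{ppmc} if $\beta$ is parallel with respect to
the Levi-Civita and normal connections. For $n=1$ this says that the
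mean curvature vector is parallel.

These submanifolds were considered by Ferreira and Tribuzy \cite{FT},
and their theory was developed by Burstall, Eschenburg, Ferreira and
Tribuzy \cite{BEFT}. They have a pluriharmonic Gauss map and come in
associated families of isometric immersions, just as the surfaces of
constant mean curvature do. Three sources of examples are known. The
minimal real Kaehler submanifolds are those with $\beta=0$, see
\cite{DR} and Chapter $15$ of \cite{DT}. The surfaces with parallel
mean curvature vector were described by Chen \cite{Ch} and Yau
\cite{Ya}. Finally, there are the Kaehler submanifolds with parallel
second fundamental form. By Ferus \cite{Fe} they are open subsets of
extrinsically symmetric spaces, such as the standard embeddings of the
compact Hermitian symmetric spaces.

Whether there are examples other than these and their products was left
open in \cite{BEFT} and, as far as we know, has remained so. The closest
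results are due to Eschenburg, Ferreira and Tribuzy. In \cite{EFT1} they
used holonomy to bound the codimension from below, and obtained local
symmetry in the lowest codimension for the so-called isotropic
immersions. In \cite{EFT2} they proved that a ppmc immersion of $\CP^2$
into $\R^8$ is the standard one. In this paper we solve the problem with
no assumption on the dimension, the codimension or the isotropy.
\vspace{1ex}

The answer involves two more families, which we describe first. Let
$g\colon\Sigma^2\to\Sf^5(1/\kappa)\subset\C^3$ be a minimal Legendrian
surface in the sphere of radius $1/\kappa$. The \emph{Hopf cylinder}
over $g$ is the isometric immersion of $\Sigma^2\times\R$ given by
$$
(x,t)\mapsto e^{i\kappa t}g(x).
$$
It has odd dimension, but its product with a line or a circle, or with
another Hopf cylinder, is a ppmc real Kaehler submanifold.

The second family lives in complex dimension two. Let $M^4$ be a Kaehler
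surface and $T\colon V\times V\times V\to V$ a symmetric tensor, and
write $T_{XY}=T(X,Y,\cdot)\in\End(V)$. We call $T$ \emph{admissible} if
the following holds for all $X,Y,Z,W\in V$:
\begin{itemize}
\item[(a)] $\tr T_{XY}=0$ and $\tr(T_{XY}T_{ZW})$ is symmetric in
$X,Y,Z,W$.
\item[(b)] $\nabla_{\bar W}T=0$ and $(\nabla_WT)(X,Y,Z)$ is symmetric in
$X,Y,Z,W$.
\item[(c)] $\<R(X,\bar Y)Z,\bar W\>=\<X,\bar Y\>\<Z,\bar W\>
+\<Z,\bar Y\>\<X,\bar W\>-\tr(T_{XZ}T_{YW}^*)$.
\end{itemize}
The tensor $T$ plays the role of the Hopf differential. Lemma
\ref{bonnet} below shows that, if $M^4$ is simply connected, an
admissible $T$ determines a ppmc immersion of $M^4$ that is minimal in
a sphere $\Sf^7\subset\R^8$. We say that this immersion, or any
homothetic one, is of \emph{Veronese type}. For $T=0$ one obtains the
standard embedding of $\CP^2$.
\vspace{1ex}

An \emph{extrinsic product} is an immersion of a Riemannian product
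that is, up to a translation, a product of isometric immersions into
mutually orthogonal subspaces.

\begin{theorem}\label{main}
Let $f\colon M^{2n}\to\R^N$ be a ppmc real Kaehler submanifold. Then
each point has a neighborhood on which $f$ is an extrinsic product of
immersions of the following types:
\begin{itemize}
\item[(i)] A minimal real Kaehler submanifold.
\item[(ii)] A surface with parallel mean curvature vector.
\item[(iii)] A submanifold with parallel second fundamental form.
\item[(iv)] An open subset of a Hopf cylinder over a minimal Legendrian
surface.
\item[(v)] A Kaehler surface of Veronese type.
\end{itemize}
The factors of types $(i)$, $(ii)$ and $(v)$, as well as the surfaces
$\Sigma^2$ in $(iv)$, are complex submanifolds of $M^{2n}$. If $M^{2n}$
is complete and simply connected then the decomposition is global.

Conversely, an extrinsic product as above is ppmc for any Kaehler
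structure that induces the given complex structures on those factors
and surfaces.
\end{theorem}

The next result answers the question in the irreducible case.

\begin{theorem}\label{irreducible}
Let $f\colon M^{2n}\to\R^N$ be a ppmc real Kaehler submanifold with
irreducible restricted holonomy group. If $n\geq 3$ then $f$ is either
minimal or has parallel second fundamental form.

This is false for $n=2$. There is an immersion
$\Sf^3\times(0,\pi/2)\to\Sf^7$ of Veronese type whose metric is locally
irreducible and has nonconstant scalar curvature.
\end{theorem}

The immersion is given by the explicit formula \eqref{example}. We do
not integrate the equations (a)--(c) in general, but Remark
\ref{bryant} gives many more solutions. Theorem \ref{main} also yields
the following version of Hopf's theorem.

\begin{theorem}\label{hopf}
Let $f\colon M^{2n}\to\R^N$ be a ppmc real Kaehler submanifold. If
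$M^{2n}$ is compact and simply connected then $f$ is an extrinsic
product in which each factor either has parallel second fundamental
form or is a minimal immersion of a two-sphere into a round sphere.
\end{theorem}

In particular, a ppmc immersion of $\CP^n$, $n\geq 2$, with any Kaehler
metric and in any codimension has parallel second fundamental form.
\vspace{1ex}

Our method comes from the work of Chion and Dajczer \cite{CD} on the
second fundamental form in low codimension. They regard $\beta$ and
$\theta$ as flat bilinear forms tied by a mixed flatness identity.
Starting from the normal form of $\beta$ found by Florit, Hui and Zheng
\cite{FHZ}, they use that identity to carry information from $\beta$ to
$\theta$. We follow the same plan. When $\beta$ is parallel the Ricci
equation supplies a second mixed identity, and this takes the place of
their bound on the codimension.

\section{Preliminaries}

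Here we write the fundamental equations in terms of $\beta$ and
$\theta$, and collect the facts on products and holonomy that we need.
\vspace{1ex}

For $X\in V$ we write $|X|^2=\<X,\bar X\>$, and similarly for complex
normal vectors. The Gau{ss} and Ricci equations are
\begin{align*}
\<R(a,b)c,d\>&=\<\a(b,c),\a(a,d)\>-\<\a(a,c),\a(b,d)\>,\\
R^\perp(a,b)\xi&=\a(a,A_\xi b)-\a(A_\xi a,b),
\end{align*}
and the Codazzi equation says that $\nabla\a$ is symmetric in its three
arguments. Since $M^{2n}$ is Kaehler, $R(X,Y)=0$ for $X,Y\in V$. Hence
the Gauss equation is equivalent to
\begin{align}
\<\beta(X,\bar Z),\beta(Y,\bar W)\>&=\<\beta(Y,\bar Z),\beta(X,\bar W)\>,
\label{flatbeta}\\
\<\theta(X,Z),\beta(Y,\bar W)\>&=\<\theta(Y,Z),\beta(X,\bar W)\>,
\label{mixed}\\
\<\theta(X,Z),\theta(Y,W)\>&=\<\theta(Y,Z),\theta(X,W)\>,
\label{flattheta}
\end{align}
together with
\be\label{gauss}
\<R(X,\bar Y)Z,\bar W\>=\<\beta(Z,\bar Y),\beta(X,\bar W)\>
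-\<\theta(X,Z),\overline{\theta(Y,W)}\>.
\ee
Equations \eqref{flatbeta}--\eqref{flattheta} are the flatness
relations used in \cite{CD}, written in complex notation.

Let $L$ be the complex span of the values of $\beta$. It is invariant
under conjugation, so we may write $\theta=\theta_L+\theta'$ according
to the decomposition $L\oplus L^\perp$. For $\xi\in L$ and $X\in V$ we
have $A_\xi X=B_\xi X+C_\xi X$, where $B_\xi X\in V$ and
$C_\xi X\in\bar V$ are given by
\be\label{BC}
\<B_\xi X,\bar Y\>=\<\beta(X,\bar Y),\xi\>,\qquad
\<C_\xi X,Y\>=\<\theta(X,Y),\xi\>.
\ee
Notice that $B_\xi^*=B_{\bar\xi}$ and that $\xi\in L\mapsto B_\xi$ is
injective. The next facts can essentially be found in \cite{BEFT}.

\begin{proposition}\label{basic}
The immersion $f$ is ppmc if and only if $\nabla\a$ has only components
of types $(3,0)$ and $(0,3)$. In that case the following holds:
\begin{itemize}
\item[(i)] $L$ is a parallel subbundle, and $R^\perp(a,b)$ vanishes on
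$L$ whenever $R(a,b)=0$.
\item[(ii)] For $W\in V$ we have $\nabla_{\bar W}\theta=0$, and
$(\nabla_Z\theta)(X,Y)$ is symmetric in $X,Y,Z\in V$. The same is true
for $\theta_L$ and $\theta'$.
\item[(iii)] For $X,Y\in V$ and $\xi\in L$ we have
\be\label{ricci}
\theta(X,B_\xi Y)+\beta(X,C_\xi Y)=\theta(Y,B_\xi X)+\beta(Y,C_\xi X).
\ee
\end{itemize}
\end{proposition}

\proof The first assertion follows from the Codazzi equation. If
$\beta$ is parallel then so is $L$, which gives $(ii)$, and
$$
R^\perp(a,b)\beta(X,\bar Y)=\beta(R(a,b)X,\bar Y)+\beta(X,R(a,b)\bar Y),
$$
which gives $(i)$. In particular $R^\perp(X,Y)\xi=0$ for $X,Y\in V$ and
$\xi\in L$, and by the Ricci equation this is \eqref{ricci}.\qed

The following two results, of Moore \cite{Mo} and Erbacher, are proved
in \cite{DT}.

\begin{proposition}\label{moore}
Let $f\colon M\to\R^N$ be an isometric immersion.
\begin{itemize}
\item[(i)] If $M=M_1\times M_2$ is a Riemannian product and
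$\a(TM_1,TM_2)=0$, then $f$ is an extrinsic product.
\item[(ii)] If $\a$ takes values in a parallel normal subbundle of rank
$q$, then $f(M)$ lies in an affine subspace of dimension $\dim M+q$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{holonomy}
Let $M^{2n}$ be a simply connected Kaehler manifold whose holonomy group
$K$ is irreducible. Then either $K$ is transitive on the unit sphere or
$M^{2n}$ is locally an irreducible Hermitian symmetric space. In both
cases any parallel symmetric cubic form on $M^{2n}$ vanishes.
\end{proposition}

\proof The alternative is the theorem of Berger and Simons \cite{Si}.
In the first case a parallel cubic form is an odd function that is
constant on the unit sphere. In the second case $K$ contains $e^{tJ}$
for all $t$, and thus $-I$.\qed

We need one more property of an irreducible Hermitian symmetric space.
Through each point there is a totally geodesic complex curve of constant
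curvature $\lambda\neq 0$ such that, if $E\in V$ is a unit vector tangent
to it, every eigenvalue of $R(E,\bar E)$ on $V$ is $\lambda$ or
$\lambda/2$. The curve is the diagonal of a maximal polydisc or
polysphere, and the eigenspaces are the Peirce spaces of a maximal
tripotent; see \cite{Lo}. The last step of the next proof is an argument
of Calabi \cite{Ca} and Umehara \cite{Um}.

\begin{proposition}\label{calabi}
Let $M^{2n}$ be locally an irreducible Hermitian symmetric space. Let
$L$ be a Hermitian vector bundle with a metric connection that is the
image of $V\otimes\bar V$ by a parallel map. If a section $\vartheta$ of
$S^2V^*\otimes L$ has constant norm and satisfies
$\nabla_{\bar W}\vartheta=0$ for all $W\in V$, then $\vartheta=0$.
\end{proposition}

\proof Let $\Sigma$ be a small disc in a curve as above. In units of
$\lambda/2$, the eigenvalues of the curvature along $\Sigma$ are $2$ for
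$T^{(1,0)}\Sigma$, belong to $\{1,2\}$ for $V$, and thus belong to
$\{-1,0,1\}$ for $L$. These curvature endomorphisms are parallel. Hence
$S^2V^*\otimes L$ is along $\Sigma$ an orthogonal sum of parallel line
bundles with eigenvalues $-m_j$, where the $m_j$ are integers with
$1\leq m_j\leq 5$.

Take a coordinate $z$ on $\Sigma$ for which $|\partial_z|^2$ is a constant
multiple of $(1+\epsilon|z|^2)^{-2}$, where $\epsilon$ is the sign of
$\lambda$. Then the $j$-th line bundle has a holomorphic frame of squared
norm $(1+\epsilon|z|^2)^{m_j}$. The components $t_j$ of $\vartheta$ in
these frames are holomorphic, and
$\sum_j|t_j(z)|^2(1+\epsilon|z|^2)^{m_j}$ is the constant
$c=|\vartheta|^2$. By polarization,
$$
\sum_jt_j(z)\overline{t_j(w)}(1+\epsilon z\bar w)^{m_j-1}
=c\sum_{k\geq 0}(-\epsilon z\bar w)^k
$$
for small $z$ and $w$. The left hand side is a finite sum of products
$p(z)\overline{q(w)}$, so its matrix of Taylor coefficients has finite
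rank. Therefore $c=0$.\qed

\section{The proofs}

We begin with an algebraic theorem on flat bilinear forms. Then we apply
it to ppmc submanifolds in a sequence of lemmas, from which the three
theorems follow.
\vspace{1ex}

Let $V$ be a Hermitian vector space of complex dimension $n$ and $U$ a
Euclidean vector space. Let $\beta\colon V\times\bar V\to U\otimes\C$ be
a bilinear form with $\overline{\beta(X,\bar Y)}=\beta(Y,\bar X)$ that is
\emph{flat}, meaning that \eqref{flatbeta} holds. Given a symmetric
bilinear form $\theta\colon V\times V\to U\otimes\C$, define $L$,
$\theta'$, $B_\xi$ and $C_\xi$ as before. We say that $\theta$ is
\emph{compatible} with $\beta$ if \eqref{mixed} and \eqref{ricci} hold.
Both conditions are linear in $\theta$.

A subspace $E\subset V$ is \emph{invariant} if every $B_\xi$ preserves
it. This means that $\beta(E,\overline{E^\perp})=0$, and then $E^\perp$
is also invariant. We call $\beta$ \emph{irreducible} if $\beta\neq 0$
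and the only invariant subspaces are $0$ and $V$.

\begin{theorem}\label{algebraic}
For a flat form $\beta$ the following facts hold:
\begin{itemize}
\item[(i)] There is an orthogonal decomposition
$V=E_0\oplus E_1\oplus\cdots\oplus E_k$ into invariant subspaces, unique
up to the order of $E_1,\ldots,E_k$, such that $\beta$ vanishes on $E_0$
and is irreducible on each $E_i$, $i\geq 1$. Any compatible $\theta$
satisfies $\theta(E_i,E_j)=0$ for $i\neq j$.
\item[(ii)] Let $\beta$ be irreducible and $n\geq 2$. If $\psi$ is a
symmetric trilinear form such that $\psi(\cdot,\cdot,Z)$ is compatible
for all $Z\in V$, then $\psi$ takes values in $L$.
\item[(iii)] Let $n\geq 2$ and $|\beta(X,\bar X)|^2=2|X|^4$ for all
$X\in V$. Then $\xi\mapsto B_\xi$ is an isomorphism from $L$ onto
$\End(V)$. If $n\geq 3$ the only compatible form is $\theta=0$. If $n=2$
then $\theta$ is compatible if and only if it takes values in $L$ and
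the tensor $T(X,Y,Z)=B_{\theta(X,Y)}Z$ is symmetric with $\tr T_{XY}=0$.
\end{itemize}
\end{theorem}

\proof The $L^\perp$-component of \eqref{ricci} is
\be\label{perp}
\theta'(X,B_\xi Y)=\theta'(B_\xi X,Y)\quad\mbox{for all }\xi\in L.
\ee

\noindent\emph{Part $(i)$}. Let $E_0$ be the common kernel of the
$B_\xi$, and split $E_0^\perp$ orthogonally into minimal invariant
subspaces $E_1,\ldots,E_k$. Let $L_i$ be the span of
$\beta(E_i,\bar E_i)$, so that $L=L_1+\cdots+L_k$. If $X,Z\in E_i$ and
$Y,W\in E_i^\perp$ then the right hand side of \eqref{flatbeta} is zero.
Thus for $\xi\in L_i$ the map $B_\xi$ vanishes on $E_i^\perp$ and has its
image in $E_i$. If $E\subset E_0^\perp$ is any minimal invariant subspace,
then $B_\xi E\neq 0$ for some $i$ and some $\xi\in L_i$. Since
$B_\xi E\subset E\cap E_i$, we have $E=E_i$. This proves the uniqueness.

Now let $X\in E_i$, $i\geq 1$, and $Z\in E_i^\perp$. By \eqref{mixed},
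$$
\<\theta(X,Z),\beta(Y,\bar W)\>=\<\theta(Y,Z),\beta(X,\bar W)\>
=\<\theta(X,Y),\beta(Z,\bar W)\>.
$$
The second term vanishes for $W\in E_i^\perp$ and the third for
$W\in E_i$. Hence $\theta_L(X,Z)=0$. From \eqref{perp} we obtain
$\theta'(B_\xi X,Z)=0$ for $\xi\in L_i$. The vectors $B_\xi X$ with
$\xi\in L_i$ and $X\in E_i$ span a nonzero invariant subspace of $E_i$,
that is, all of $E_i$. Thus $\theta'(E_i,E_i^\perp)=0$.
\vspace{1ex}

\noindent\emph{Part $(ii)$}. Let $\psi'$ be the $L^\perp$-component of
$\psi$. By \eqref{perp} and the symmetry of $\psi'$, any $B_\xi$ can be
moved from one argument of $\psi'$ to another. Hence the nullity of
$\psi'$ is an invariant subspace, and
$$
\psi'(B_\xi B_\eta X,Y,Z)=\psi'(X,B_\xi Y,B_\eta Z)
=\psi'(B_\eta B_\xi X,Y,Z).
$$
So the nullity contains the image of every $[B_\xi,B_\eta]$. The maps
$B_\xi$ do not all commute, since otherwise they would have a common
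eigenvector. Therefore the nullity is $V$.
\vspace{1ex}

\noindent\emph{Part $(iii)$}. The form
$\<\beta(X,\bar Y),\beta(Z,\bar W)\>$ is symmetric in $X,Z$ and in $Y,W$.
Thus polarization gives
\be\label{veronese}
B_{\beta(X,\bar Y)}Z=\<X,\bar Y\>Z+\<Z,\bar Y\>X.
\ee
These maps span $\End(V)$. Given $X\neq 0$, take $Y$ independent of $X$
and $\xi$ such that $B_\xi X=0$ and $B_\xi Y$ is any prescribed vector.
Then \eqref{perp} shows that a compatible form has $\theta'=0$.

Assume from now on that $\theta'=0$. Condition \eqref{mixed} says that
$T$ is symmetric. If so, take $\xi=\beta(P,\bar Q)$ in \eqref{ricci}, and
let $\zeta\in L$ denote its left hand side. We have
$\<C_\xi Y,Z\>=\<T(Y,Z,P),\bar Q\>$, and thus \eqref{veronese} yields
$$
B_\zeta Z=\<P,\bar Q\>T(X,Y,Z)+\<T(X,Y,P),\bar Q\>Z
+\<Y,\bar Q\>T_{PZ}X+\<T_{PZ}Y,\bar Q\>X.
$$
Condition \eqref{ricci} says that this is symmetric in $X,Y$ for all
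$P,Q,Z$. The first two terms always are. The sum of the last two is
symmetric for all $Q$ if and only if
$$
T_{PZ}X\wedge Y+X\wedge T_{PZ}Y=0.
$$
So \eqref{ricci} holds if and only if each $T_{PZ}$ acts trivially on
$\Lambda^2V$. The action of $\mathfrak{gl}(V)$ on $\Lambda^2V$ is faithful
for $n\geq 3$, and is multiplication by the trace for $n=2$.\qed

The freedom that remains for $n=2$ accounts for the surfaces of Veronese
type.

\begin{lemma}\label{bonnet}
Let $M^4$ be a simply connected Kaehler surface. An admissible tensor $T$
determines, up to rigid motions, a ppmc immersion $f\colon M^4\to\R^8$
with $|\beta(X,\bar X)|^2=2|X|^4$ and $B_{\theta(X,Y)}=T_{XY}$. It is
minimal in a sphere of radius $\sqrt{2/3}$. Conversely, any ppmc immersion
of $M^4$ with $|\beta(X,\bar X)|^2=2|X|^4$ arises in this way.
\end{lemma}

\proof Consider the real vector bundle of rank four of Hermitian
endomorphisms of $V$. Its complexification is $\End(V)$, with conjugation
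$S\mapsto S^*$. Give it the induced connection and the positive definite
metric
$$
\<S,S'\>=\tr(SS')-\tfrac13\tr S\,\tr S'.
$$
Define $\a$ by
$$
\beta(X,\bar Y)=\<X,\bar Y\>I+\<\,\cdot\,,\bar Y\>X
\quad\mbox{and}\quad\theta(X,Y)=T_{XY}.
$$
Then $\beta$ is parallel and $\<\beta(X,\bar Y),S\>=\<SX,\bar Y\>$, that
is, $B_S=S$. Equations \eqref{flatbeta}--\eqref{gauss} follow from the
symmetry of $T$ together with (a) and (c). The Codazzi equation is (b).
The Ricci equation for two vectors in $V$ is \eqref{ricci}, which holds by
part $(iii)$ of Theorem \ref{algebraic}.

It remains to check the Ricci equation for a pair $X,\bar Y$. Let
$e_1,e_2$ be a unitary basis of $V$, and set
$$
D=\<\,\cdot\,,\bar Y\>X,\qquad P_j=T_{Xe_j},\qquad Q_j=T_{Ye_j}^*.
$$
The symmetry of $T$ gives
$\tr(T_{XZ}T_{YW}^*)=\sum_j\<Q_jP_jZ,\bar W\>$. Hence (c) reads
$$
R(X,\bar Y)|_V=\<X,\bar Y\>I+D-\textstyle\sum_jQ_jP_j.
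$$
Splitting $A_S\bar Y$ and $A_SX$ into types, we obtain
$$
\a(X,A_S\bar Y)-\a(A_SX,\bar Y)
=[D,S]+\textstyle\sum_j\big(\tr(Q_jS)P_j-\tr(P_jS)Q_j\big).
$$
Traceless endomorphisms of $\C^2$ satisfy $PQ+QP=\tr(PQ)I$. It follows
that $[QP,S]=\tr(PS)Q-\tr(QS)P$ for traceless $P,Q,S$, and this also holds
for $S=I$. Thus the right hand side above equals $[R(X,\bar Y),S]$, which
is the curvature of $\End(V)$ applied to $S$.

The fundamental theorem of submanifolds now gives $f$. The normal field
$\eta=\sum_j\beta(e_j,\bar e_j)=3I$ is parallel and is twice the mean
curvature vector. Since $A_\eta=3I$ and $|\eta|^2=6$, the map $f+\eta/3$
is constant and $f$ is minimal in a sphere of radius $\sqrt{2/3}$.

For the converse, part $(iii)$ of Theorem \ref{algebraic} shows that $\a$
takes values in $L$. By \eqref{veronese}, the map $\xi\mapsto B_\xi$ is a
parallel isometry from $L$ onto $\End(V)$ with the above metric. So the
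codimension reduces to four by Proposition \ref{moore}, and $T$ is
admissible by Theorem \ref{algebraic}, \eqref{flattheta}, \eqref{gauss}
and Proposition \ref{basic}.\qed

In the next three lemmas $f\colon M^{2n}\to\R^N$ is ppmc, $M^{2n}$ is
simply connected, $n\geq 2$ and $\beta$ is irreducible. Since $\beta$ is
parallel, we may differentiate \eqref{mixed} and \eqref{ricci} to see that
$\nabla_Z\theta$ is compatible for every $Z\in V$. Then Proposition
\ref{basic} and part $(ii)$ of Theorem \ref{algebraic} give
\be\label{parallel}
\nabla\theta'=0.
\ee

\begin{lemma}\label{irred}
If the holonomy group of $M^{2n}$ is irreducible then either $\nabla\a=0$,
or $n=2$ and $f$ is of Veronese type.
\end{lemma}

\proof We use Proposition \ref{holonomy}. Suppose first that the holonomy
group is transitive on the unit sphere. It preserves the function
$|\beta(X,\bar X)|^2$, so after a homothety we have
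$|\beta(X,\bar X)|^2=2|X|^4$. If $n\geq 3$ then $\theta=0$ by Theorem
\ref{algebraic}, and thus $\nabla\a=0$. If $n=2$ then Lemma \ref{bonnet}
applies.

Suppose now that $M^{2n}$ is locally symmetric. Since $R$ and $\beta$ are
parallel, \eqref{gauss} shows that $\theta$ has constant norm. By
\eqref{parallel} so does $\theta_L$. Proposition \ref{calabi} yields
$\theta_L=0$, and hence $\theta=\theta'$ is parallel.\qed

\begin{lemma}\label{bochner}
Let $D\subset TM$ be a parallel $J$-invariant distribution. Then
$(\nabla\a)(a,b,\cdot)=0$ for $a\in D$ and $b\in D^\perp$. If
$R(a,\cdot)=0$ for all $a\in D$, then $(\nabla\a)(a,\cdot,\cdot)=0$ for all
$a\in D$.
\end{lemma}

\proof Let $V'$ be the $(1,0)$-part of $D$. Let $V''$ be the $(1,0)$-part
of $D^\perp$ in the first case, and $V''=V$ in the second. Denote by
$\vartheta$ the restriction of $\theta_L$ to $V'\times V''$. By
\eqref{parallel} and Proposition \ref{basic} it suffices to show that
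$\nabla_Z\vartheta=0$ for $Z\in V$.

For $X\in V'$ and $Y\in V''$ we have $\<R(X,\bar X)Y,\bar Y\>=0$, so
\eqref{gauss} gives $|\theta(X,Y)|=|\beta(X,\bar Y)|$. Together with
\eqref{parallel}, this shows that $|\vartheta|^2$ is constant. Since
$\nabla_{\bar W}\vartheta=0$, we obtain
\be\label{laplace}
0=\nabla^2_{\bar W,W}|\vartheta|^2
=|\nabla_W\vartheta|^2+\<\nabla^2_{\bar W,W}\vartheta,\bar\vartheta\>
\quad\mbox{for all }W\in V.
\ee
By Proposition \ref{basic} the expression
$(\nabla^2_{\bar W,Z}\theta_L)(X,Y)$ is symmetric in $Z,X,Y$, and
$\nabla^2_{Z,\bar W}\theta_L=0$. Hence $\nabla^2_{\bar W,Z}\theta_L$ is the
curvature term $R(\bar W,Z)\cdot\theta_L$, and it vanishes whenever
$R(\bar W,Z)=0$. By the symmetry, $(\nabla^2_{\bar W,Z}\theta_L)(X,Y)$ also
vanishes if $R(\bar W,X)=0$ or $R(\bar W,Y)=0$. One of these holds for
$X\in V'$ and $Y\in V''$ when $W$ is tangent to $D$ or to $D^\perp$. For
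such $W$ we conclude from \eqref{laplace} that $\nabla_W\vartheta=0$.\qed

\begin{lemma}\label{cylinder}
Let $M^{2n}=M_1\times M'$ be a product of Kaehler manifolds of positive
dimension, where $M_1$ has irreducible holonomy. Assume that the
restriction of $\nabla\a$ to $TM_1$ is not identically zero. Then $M_1$ is
a surface, and there is a parallel unit vector field $\tau$ on $M'$ such
that $D=TM_1\oplus\R\tau$ satisfies $\a(D,D^\perp)=0$. The corresponding
extrinsic factor of $f$ is an open subset of a Hopf cylinder over a minimal
Legendrian immersion of $M_1$.
\end{lemma}

\proof In this proof $x,y,z\in TM_1$ and $u,v,w\in TM'$ are real vectors.
By Lemma \ref{bochner} the restriction of $\a$ to $TM_1\times TM'$ is
parallel, and $(\nabla_z\a)(u,v)=0$. As $R(x,v)=0$, the Gauss equation gives
$$
\<\a(x,u),\a(y,v)\>=\<\a(x,y),\a(u,v)\>.
$$
Thus the left hand side is a parallel tensor, symmetric in $x,y$ and in
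$u,v$. Since $M_1$ is irreducible,
\be\label{G}
\<\a(x,u),\a(y,v)\>=\<\a(x,y),\a(u,v)\>=\<x,y\>\<Gu,v\>
\ee
for a parallel positive semidefinite endomorphism $G$ of $TM'$. We have
$G\neq 0$ because $\beta$ is irreducible. For fixed $u,v,w$ the one-form
$y\mapsto\<\a(y,v),\a(u,w)\>$ on $M_1$ is parallel, and therefore
\be\label{oneform}
\<\a(y,v),\a(u,w)\>=0.
\ee

Define $F_v(x,y)\in TM_1$ by $\<F_v(x,y),z\>=\<\a(x,z),\a(y,v)\>$, which is
symmetric in $x,y,z$ by the Gauss equation. For $\xi=\a(y,v)$, equations
\eqref{G} and \eqref{oneform} give
$$
A_\xi u=\<Gu,v\>y\quad\mbox{and}\quad A_\xi x=\<x,y\>Gv+F_v(x,y).
$$
Since $\a$ is parallel on $TM_1\times TM'$ and $R(x,u)=0$, we have
$R^\perp(x,u)\xi=0$. The Ricci equation becomes
\be\label{key}
\<Gu,v\>\a(x,y)=\<x,y\>\a(Gv,u)+\a(F_v(x,y),u).
\ee
Differentiating along $M_1$ we obtain
$$
\<Gu,v\>(\nabla_z\a)(x,y)=\a((\nabla_zF_v)(x,y),u).
$$

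Suppose that $G$ has orthonormal eigenvectors $u,v$ with positive
eigenvalues. Then $\a(\cdot,u)$ is injective on $TM_1$ by \eqref{G}, and the
last equation gives $\nabla_zF_v=0$. Using it again with $u=v$ yields
$(\nabla_z\a)(x,y)=0$, contrary to the assumption. Hence $G$ has rank one,
that is, $G=\kappa^2\<\,\cdot\,,\tau\>\tau$ with $\kappa>0$ and $\tau$ a
parallel unit vector field.

Let $u\perp\tau$. Then $\a(x,u)=0$ by \eqref{G}, and \eqref{key} with
$v=\tau$ gives $\a(\tau,u)=0$. Thus $\a(D,D^\perp)=0$. Taking $u=v=\tau$ in
\eqref{key} we have
\be\label{form}
\a(x,y)=\<x,y\>\a(\tau,\tau)+\kappa^{-2}\a(F_\tau(x,y),\tau).
\ee
It follows from \eqref{G}, \eqref{oneform} and \eqref{form} that
$|\a(\tau,\tau)|=\kappa$, and that $\J=\kappa^{-1}\a(\cdot,\tau)$ is an
isometry from $D$ onto the span of $\a(D,D)$. The field $\tau$ is tangent
to the flat de Rham factor, which is $J$-invariant. So $\J$ is parallel by
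Lemma \ref{bochner}.

Since $\beta$ and $\J$ are parallel, the sum of the components of types
$(2,1)$ and $(1,2)$ of the cubic form $\<F_\tau(x,y),z\>$ is parallel. It
vanishes by Proposition \ref{holonomy}. Then \eqref{form} gives
\be\label{umbilic}
\beta(X,\bar Y)=\<X,\bar Y\>\a(\tau,\tau)\quad\mbox{for }X,Y\in T^{(1,0)}M_1.
\ee
If there were orthonormal $X,Y\in T^{(1,0)}M_1$, then \eqref{flatbeta} would
give $\kappa^2=\<\beta(X,\bar X),\beta(Y,\bar Y)\>=|\beta(X,\bar Y)|^2=0$.
Thus $M_1$ is a surface.

By Proposition \ref{moore}, the factor $h$ of $f$ tangent to $D$ lies in
$\R^6=h_*D\oplus\J D$. Extend $\J$ to an orthogonal complex structure on this
sum. Since $R(a,b)\tau=0$, the form $\<\a(a,b),\J c\>$ is symmetric on $D$.
This means that $\J\a(a,b)=-h_*A_{\J b}a$, and so the Gauss and Weingarten
formulas show that $\J$ is constant in $\R^6$. The derivative of $h_*\tau$ in
the direction $a$ is $\kappa\J h_*a$. Hence, for a suitable origin,
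$h_*\tau=\kappa\J h$. Integrating along $\tau$ we obtain
$$
h(x,t)=e^{\kappa t\J}g(x),
$$
where $|g|=1/\kappa$ and $\J g$ is orthogonal to $g_*TM_1$. Thus $g$ is
Legendrian. It is minimal in the sphere by \eqref{umbilic}, since
$\a(\tau,\tau)=-\kappa^2h$.\qed

We are ready for the three theorems.
\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{main}:} The restricted holonomy groups
of a shrinking sequence of connected neighborhoods of a point eventually
coincide. We work on a simply connected neighborhood that is this small, so
that shrinking it further does not change the holonomy. Then we may assume
that it is a Riemannian product along each of the finitely many parallel
decompositions used below. If $M^{2n}$ is complete and simply connected, this
holds on all of $M^{2n}$ by de Rham's theorem.

By \eqref{mixed} and Proposition \ref{basic}, the form $\theta$ is compatible
with $\beta$. The decomposition in part $(i)$ of Theorem \ref{algebraic} is
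determined by the parallel form $\beta$. Since the holonomy group is connected,
each summand is parallel. Both $\beta$ and $\theta$ are adapted to the
decomposition, so Proposition \ref{moore} splits $f$ as an extrinsic product of
ppmc real Kaehler submanifolds. The factor tangent to $E_0$ is of type $(i)$,
and those of complex dimension one are of type $(ii)$. Thus we may assume that
$\beta$ is irreducible and $n\geq 2$.

If the holonomy is irreducible then $f$ is of type $(iii)$ or $(v)$ by Lemma
\ref{irred}. Otherwise, let $M^{2n}=M_0\times M_1\times\cdots\times M_r$ be the
de Rham decomposition, with $M_0$ flat. All the factors are Kaehler. By Lemma
\ref{bochner}, the tensor $\nabla\a$ is the sum of its restrictions to
$TM_1,\ldots,TM_r$. For each $i$ such that this restriction is not zero, Lemma
\ref{cylinder} gives a parallel unit field $\tau_i$ tangent to $M_0$ and a factor
of type $(iv)$ tangent to $D_i=TM_i\oplus\R\tau_i$. If $x\in TM_j$ for another
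such index $j$, then
$$
0=\a(x,\tau_i)=\<\tau_i,\tau_j\>\a(x,\tau_j).
$$
Hence the $D_i$ are mutually orthogonal. The factor tangent to the orthogonal
complement of their sum has $\nabla\a=0$, and so it is of type $(iii)$.

For the converse we use the criterion in Proposition \ref{basic}. On an extrinsic
product, $\nabla\a$ is the sum of the corresponding tensors of the factors. These
vanish for type $(iii)$, and have only components of types $(3,0)$ and $(0,3)$
for types $(i)$, $(ii)$ and $(v)$. A Hopf cylinder $h$ is Lagrangian in $\C^3$, so
its second fundamental form is identified, by a parallel isometry, with the
symmetric cubic form $\Phi(a,b,c)=\<\a(a,b),ih_*c\>$. We have
$\Phi(\partial_t,b,c)=\kappa\<b,c\>$, and thus the symmetric tensor $\nabla\Phi$
vanishes if one of its arguments is $\partial_t$. On $\Sigma^2$ the form $\Phi$
is trace-free, since $g$ is minimal. Then $\nabla\Phi$ is symmetric and trace-free
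on $\Sigma^2$, that is, of type $(4,0)+(0,4)$. Hence $\nabla\a$ has the required
type.\qed

\noindent\emph{Proof of Theorem \ref{irreducible}:} For the first assertion we
pass to the universal cover. The decomposition in Theorem \ref{algebraic} is
parallel, so either $\beta=0$ or $\beta$ is irreducible. In the latter case
Lemma \ref{irred} applies.

We construct the example. Let $\omega,\bar\omega,\varphi$ be a left invariant
coframe on $SU(2)=\Sf^3$, with $\varphi$ real, such that
$d\omega=i\omega\wedge\varphi$ and $i\,d\varphi=\frac16\,\omega\wedge\bar\omega$.
Set $\varphi_j=j\varphi$ and $k=\sqrt{5/6}$. The linear system
\be\label{frame}
\begin{aligned}
dh&=\omega v_1+\bar\omega\bar v_1,\\
dv_1&=-\bar\omega h+i\varphi_1v_1+k\omega v_2,\\
dv_2&=-\bar k\bar\omega v_1+i\varphi_2v_2+\tfrac1{\sqrt2}\,\omega v_3,\\
dv_3&=-\tfrac1{\sqrt2}\,\bar\omega v_2+i\varphi_3v_3
\end{aligned}
\ee
is integrable. Indeed, its integrability conditions are
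$d\omega=i\omega\wedge\varphi_1$, $\varphi_2=2\varphi_1$,
$\varphi_3=\varphi_1+\varphi_2$, and that $i\,d\varphi_1$, $i\,d\varphi_2$,
$i\,d\varphi_3$ equal $\omega\wedge\bar\omega$ times $1-k^2$, $k^2-\frac12$,
$\frac12$, respectively. So it has a solution on $\Sf^3$ such that $h\in\R^7$ is
a unit vector and $h,v_j,\bar v_j$ is a unitary frame of $\C^7$. The image of $h$
is the Bor\r{u}vka sphere in $\Sf^6$.

Let $\R^8=\R^7\oplus\R e$ with $|e|=1$, and define real unit vectors by
$$
m=\tfrac12(h-\sqrt3\,e),\qquad m'=\tfrac12(\sqrt3\,h+e),\qquad
u+iu'=\sqrt2\,\bar v_3.
$$
For $s\in(0,\pi/2)$ write $a=\sin s$ and $b=\cos s$. We define
$f\colon\Sf^3\times(0,\pi/2)\to\R^8$ by
\be\label{example}
f=\tfrac1{\sqrt3}\,e+a^2m+ab\,u.
\ee
The vectors
\begin{align*}
E_1&=av_1-b\bar v_2,&E_2&=\tfrac1{\sqrt2}(\sin 2s\,m+\cos 2s\,u+iu'),\\
\nu&=bv_1+a\bar v_2,&w&=\cos 2s\,m-\sin 2s\,u
\end{align*}
form, together with $\bar E_1,\bar E_2,\bar\nu$ and $m'$, a unitary frame of
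$\C^8$. We have $-6f=3w-\sqrt3\,m'$, so $f$ takes values in $\Sf^7(1/\sqrt3)$.
Set $\zeta_1=\frac12a\,\omega$ and $\zeta_2=\frac1{\sqrt2}(ds-iab\,\varphi_3)$.
Using \eqref{frame} and $\varphi_3=\varphi_1+\varphi_2$ we obtain
\begin{align*}
df&=\zeta_1E_1+\zeta_2E_2+\bar\zeta_1\bar E_1+\bar\zeta_2\bar E_2,\\
dE_1&=i(a^2\varphi_1-b^2\varphi_2)E_1-\tfrac b{\sqrt2}\,\bar\omega E_2
+\bar\zeta_1(w-\sqrt3\,m')+\sqrt2\,\bar\zeta_2\nu+\tfrac{2k}a\,\zeta_1\bar\nu,\\
dE_2&=\tfrac b{\sqrt2}\,\omega E_1-i\cos 2s\,\varphi_3E_2
+\sqrt2\,\bar\zeta_1\bar\nu+2\bar\zeta_2w,\\
\nabla^\perp\nu&=i(b^2\varphi_1-a^2\varphi_2)\nu
-\tfrac b2\,\bar\omega(w+\sqrt3\,m').
\end{align*}
Thus $f$ is an immersion and the span $V$ of $E_1,E_2$ is parallel. So the induced
metric is Kaehler with $T^{(1,0)}M=V$. Moreover,
$$
\beta(E_1,\bar E_1)=w-\sqrt3\,m',\qquad\beta(E_2,\bar E_2)=2w,\qquad
\beta(E_1,\bar E_2)=\sqrt2\,\nu,
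$$
and $\theta=(2k/a)\,\zeta_1^2\,\bar\nu$. In particular
$|\beta(X,\bar X)|^2=4|X|^4$.

We check that $\beta$ is parallel. The above formulas give
\begin{align*}
\beta(\nabla E_1,\bar E_2)+\beta(E_1,\nabla\bar E_2)
&=i(a^2\varphi_1-b^2\varphi_2+\cos 2s\,\varphi_3)\sqrt2\,\nu
-\tfrac b{\sqrt2}\,\bar\omega(w+\sqrt3\,m')\\
&=\nabla^\perp\beta(E_1,\bar E_2).
\end{align*}
By conjugation, $(\nabla\a)(E_i,\bar E_j,\cdot)=0$ for $i\neq j$. The trace
$\sum_j\beta(E_j,\bar E_j)=-6f$ is parallel in the normal bundle. Hence, for
$i\neq j$,
$$
(\nabla\a)(E_i,E_i,\bar E_i)=-(\nabla\a)(E_i,E_j,\bar E_j)=0.
$$
Thus $\nabla\a$ has no component of type $(2,1)$, and $f$ is ppmc. It is of
Veronese type by Lemma \ref{bonnet}.

Since $|\theta|^2=4|k|^2/\sin^2s$ is not constant, neither is the scalar curvature,
by \eqref{gauss}. If the metric were reducible on an open subset, it would be
locally a product of two Riemann surfaces. For unit vectors $X,Y\in V$ tangent to
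these, \eqref{gauss} would give
$$
|\theta(X,Y)|^2=2\quad\mbox{and}\quad\<\theta(X,X),\overline{\theta(X,Y)}\>=0.
$$
The first equation implies that $\zeta_1(X)\zeta_1(Y)\neq 0$, and this contradicts
the second.\qed

\begin{remark}\label{bryant}{\em
The computation only used \eqref{frame}, that $\varphi_3=\varphi_1+\varphi_2$, that
$k\neq 0$, and that $\omega,\bar\omega,\varphi_3$ is a coframe. These are the
structure equations of the almost complex curves with null torsion in $\Sf^6$ of
Bryant \cite{Br}, on the unit circle bundle of the second normal bundle and away
from the zeros of $k$. So each such curve gives an irreducible example that is not
symmetric. Tubes in the same bundle were used by Ejiri \cite{Ej} to obtain
Lagrangian submanifolds of $\Sf^6$.
}\end{remark}

\noindent\emph{Proof of Theorem \ref{hopf}:} By Theorem \ref{main}, the immersion
$f$ is globally an extrinsic product, and its factors are compact and simply
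connected. Hence there are no factors of types $(i)$ or $(iv)$.

A factor of type $(ii)$ is a two-sphere with parallel mean curvature vector
$H\neq 0$. The holomorphic quadratic differential $\<\theta,H\>$ vanishes, so $H$ is
a parallel umbilical normal field. Thus the factor is minimal in a round sphere.

Let $M^4$ be a factor of type $(v)$. By Lemma \ref{bonnet}, the bundle
$V\oplus\bar V\oplus\End(V)$ is trivial. Its second Chern character is
$$
(c_1^2-2c_2)+(c_1^2-4c_2),
$$
and hence $c_1^2=3c_2$. Since $M^4$ is a simply connected Kaehler surface, we have
$c_2\geq 3$, and so $c_1^2\geq 9$. By the Enriques--Kodaira classification, $M^4$ is
rational or of general type. A surface of general type with $c_1^2=3c_2$ is a
quotient of the ball by the theorem of Miyaoka and Yau, and is not simply connected.
The only rational surface with $c_1^2\geq 9$ is $\CP^2$. We refer to \cite{BHPV} for
these facts.

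On any line of $\CP^2$ we have $V=\mathcal{O}(2)\oplus\mathcal{O}(1)$, and thus
$S^3V^*\otimes V$ restricts to a sum of line bundles of negative degree. Therefore
the holomorphic tensor $T$ vanishes. Then $\theta=0$, and the factor has parallel
second fundamental form.\qed

\end{document}
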